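\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Crosscap}{\mathrm{Crosscap}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Crosscap numbers of pretzel knots by counting disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichihara and Mizushima computed the crosscap numbers of pretzel knots
by means of the Hatcher--Oertel algorithm.
We give a short elementary proof of their theorem.
A spanning surface is cut into one piece for each tangle,
and its Euler characteristic is estimated by counting
the disks in these pieces.
No classification of essential surfaces is needed.
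\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ bounds both orientable and non-orientable surfaces.
The simplest surface of the first kind gives the genus,
and the simplest of the second kind gives the following invariant.

\begin{definition}[Clark \cite{Cl}]
For a non-trivial knot $K$, the \textit{crosscap number} $\Crosscap(K)$
is the least value of the first Betti number $\beta_1(F)$
over compact connected non-orientable surfaces $F\subset S^3$
with $\partial F=K$.
\end{definition}

The difficulty in computing it lies in the lower bound.
Teragaito \cite{T} settled the case of torus knots,
Hirasawa and Teragaito \cite{HT} that of two-bridge knots,
and Adams and Kindred \cite{AK} that of alternating knots.
Kalfagianni and Lee \cite{KL} gave bounds for alternating links
in terms of the Jones polynomial.

This note concerns pretzel knots, alternating or not.
Let $K=P(p_1,\dots,p_N)$, where the integers $p_i$ satisfy
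\begin{equation}
|p_i|\ge 2 \quad\text{for all } i. \tag{$*$}
\end{equation}
Since $K$ has only one component, we are in one of two cases:
\begin{itemize}
\item[(a)] exactly one $p_i$ is even;
\item[(b)] every $p_i$ is odd, and so is $N$.
\end{itemize}

\begin{theorem}[Ichihara--Mizushima \cite{IM2}]\label{Thm:Main}
If $K=P(p_1,\dots,p_N)$ is a non-trivial pretzel knot with $(*)$, then
\[
\Crosscap(K)=
\begin{cases}
N-1 & \text{in case \textup{(a)},}\\
N   & \text{in case \textup{(b)}.}
\end{cases}
\]
\end{theorem}

The proof in \cite{IM2} first passes to an essential surface
by boundary compressions, following \cite{HT}.
It then invokes the classification of Hatcher and Oertel \cite{HO}
and estimates the Euler characteristic for three types of edgepath systems.
For $N=3$ it also needs the bounds of \cite{IM1}
and an enumeration for four exceptional families.

The proof below uses none of these results.
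It deals only with surfaces whose boundary is $K$ itself.
Such a surface meets the sphere around each tangle
in two arcs and some circles.
The arcs close the tangle up to a two-bridge link,
and the determinant of this link limits the number of disks
in the part of the surface inside the sphere.
Since only disks contribute positively to the Euler characteristic,
nothing more has to be known about that part,
except in one borderline case where an annulus is exchanged.

Several ingredients have earlier sources.
The decomposition of $S^3$ along an axis, the minimization of
intersections with the axis, and the fact that the slopes sum to zero
come from Hatcher and Oertel \cite{HO}.
Our formula \eqref{Eq:Euler} is an elementary counterpart
of the edgepath formulas in \cite{IM1,IM2}.
Tangle decompositions were applied to crosscap numbers
by Mizuma and Tsutsumi \cite{MT} and by McConkey \cite{Mc}.
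The latter also closes up tangles along the arcs of a spanning surface,
and cuts and pastes along annuli in a Conway sphere.

Section \ref{Sec:Pre} fixes notation and gives the upper bound.
The lower bound is proved in Section \ref{Sec:Proof}.

\section{Preliminary}\label{Sec:Pre}

\subsection{Definitions}

A \textit{spanning surface} for $K$ is a compact connected surface
$F\subset S^3$, orientable or not, with $\partial F=K$.
Thus $\beta_1(F)=1-\chi(F)$.

We use the pillowcase model of the sphere with four marked points:
\[
\Sigma=\bigl([0,1]\times\R/2\Z\bigr)\big/
\bigl((0,y)\sim(0,-y),\ (1,y)\sim(1,-y)\bigr),
\]
where the points with integer coordinates are marked.
Slopes are written $a/q$ in lowest terms with $q\ge0$, and $1/0$ is allowed.
The straight lines of slope $a/q$ on $\Sigma$ are two arcs
joining the marked points in pairs,
and a family of parallel circles, each of which separates the two arcs.
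For $q>0$, each arc crosses the circle $x=1/2$ in $q$ points,
and each circle crosses it in $2q$ points.

If $\Sigma$ bounds a ball, pushing the two arcs of slope $1/p$
into the ball gives the \textit{$1/p$ tangle}, a column of $p$ half twists.
We need two standard facts about determinants
(see, for example, \cite{BZ}).
\begin{itemize}
\item[(D1)] The union of the $1/p$ tangle and the two arcs of slope $a/q$
is a link of determinant $|ap-q|$.
Indeed, its double branched cover consists of two solid tori
whose meridians have this intersection number.
\item[(D2)] A split link has determinant $0$,
and the unknot has determinant $1$.
\end{itemize}

\subsection{The axis and the pages}

Let $N\ge3$, and read indices modulo $N$.
We place $K$ in the usual position of a Montesinos knot.
There is an unknotted circle $A$ disjoint from $K$, the \textit{axis},
which bounds disks $D_1,\dots,D_N$ with disjoint interiors,
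the \textit{pages}.
Each page meets $K$ transversely in two marked points.
The pages cut $S^3$ into balls $B_1,\dots,B_N$,
and $K\cap B_i$ is the $1/p_i$ tangle.
Here $\partial B_i$ is identified with $\Sigma$ so that
\[
D_{i-1}=\{x\le 1/2\},\qquad A=\{x=1/2\},\qquad D_i=\{x\ge 1/2\},
\]
and the right half of $\partial B_i$ is glued to the left half of
$\partial B_{i+1}$ by $(x,y)\mapsto(1-x,y)$.

In both cases (a) and (b), the integer $\sum_i\prod_{j\ne i}p_j$ is odd.
Therefore
\begin{equation}\label{Eq:Nonzero}
\frac1{p_1}+\dots+\frac1{p_N}\ne0 .
\end{equation}

\subsection{The upper bound}

Let $F_0$ be the standard spanning surface of $K$,
made of two disks joined by $N$ bands with $p_1,\dots,p_N$ half twists.
It has $\beta_1(F_0)=N-1$.
For $N\ge3$, it meets each page in the two horizontal arcs $y=0$ and $y=1$,
and each ball $B_i$ in a disk.

In case (a) with $N\ge2$, an even band and an odd band together
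give an orientation-reversing loop, so $F_0$ is non-orientable.
In case (b), $F_0$ is orientable, and its boundary connected sum
with a small trivial M\"obius band is a non-orientable spanning surface
with $\beta_1=N$.
Hence $\Crosscap(K)$ is at most the value in Theorem \ref{Thm:Main}.

\begin{remark}\label{Rem:Small}
The theorem is immediate for $N\le2$.
For $N=1$ the knot is trivial, and so is excluded.
For $N=2$ we are in case (a), and $F_0$ is a M\"obius band,
which has the least possible $\beta_1$ of any non-orientable surface.
\end{remark}

\section{Proof}\label{Sec:Proof}

The lower bound takes the following form.

\begin{proposition}\label{Prop:Bound}
Let $K=P(p_1,\dots,p_N)$ be a pretzel knot with $(*)$ and $N\ge3$.
Every spanning surface $F$ for $K$ has $\beta_1(F)\ge N-1$.
In case \textup{(b)}, equality implies that $F$ is orientable.
\end{proposition}

\begin{proof}[Proof of Theorem \textup{\ref{Thm:Main}}]
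By Remark \ref{Rem:Small} we may assume $N\ge3$.
By the proposition, a non-orientable spanning surface has
$\beta_1\ge N-1$ in case (a) and $\beta_1\ge N$ in case (b).
These values were attained in Section \ref{Sec:Pre}.
\end{proof}

Suppose from now on that Proposition \ref{Prop:Bound} fails for $K$.
Among the counterexamples transverse to the axis and the pages,
choose $F$ with $|F\cap A|$ minimal and, subject to this,
with the fewest circles of intersection with the pages.
As $F$ is a counterexample,
\begin{equation}\label{Eq:Counter}
-\chi(F)\le N-3 \ \text{ in case (a)},\qquad
-\chi(F)\le N-2 \ \text{ in case (b)}.
\end{equation}
Note that a spanning surface which is homeomorphic to $F$,
or which has smaller $\beta_1$, is also a counterexample.

\subsection{Intersections with the pages}

The endpoints of the $1$-manifold $F\cap D_j$ are
the two marked points and the points of $F\cap A$.
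So $|F\cap A|$ is even, say $2m$,
and $F\cap D_j$ consists of $m+1$ arcs and possibly some circles.

\begin{lemma}\label{Lem:Pages}
For each $i$, the set $F\cap\partial B_i$ consists, up to isotopy in
$\partial B_i$ fixing the marked points, of the two arcs of some slope
$s_i=a_i/q_i$ and some circles of the same slope. Moreover:
\begin{enumerate}
\item If $m=0$, then $s_i=1/0$ for all $i$.
\item If $m\ge1$, then $q_i$ divides $m$,
the number of circles is $m/q_i-1$, and $s_1+\dots+s_N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a component of $F\cap D_j$ \textit{trivial} if it is a circle,
or an arc with both ends on $A$,
that cuts off from $D_j$ a disk without marked points.
If there is a trivial circle, surger $F$ along the disk bounded by
an innermost one, and keep the component containing $K$.
The result is homeomorphic to $F$ or has smaller $\beta_1$.
It has fewer circles and no new points on $A$,
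contrary to the choice of $F$.
If there is a trivial arc, an isotopy across the disk cut off by
an outermost one reduces $|F\cap A|$ by two, which is also impossible.
So there are no trivial components.

If $m=0$, then $F\cap D_j$ consists of an arc joining the marked points
and circles surrounding this arc. This gives (1).

Let $m\ge1$. An arc with an end on $A$ either ends at a marked point
or separates the two marked points.
So the marked points are not joined to each other,
and each is joined to $A$.
Cutting $D_j$ along these two arcs gives a disk.
Hence there are no circles, and the other $m-1$ arcs are parallel
and separate the marked points.
A homeomorphism of a disk with two marked points which preserves
the orientation and fixes these points is isotopic to the identity
if the boundary is allowed to slide.
Thus $F\cap D_j$ differs only by twisting along $A$
from the system of horizontal segments $y=k/m$, $k\in\Z/2m\Z$.

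Explicitly, isotope $F$ near $A$, preserving the pages,
so that $F\cap A$ consists of the points $y=k/m$.
View $D_j$ as the left half of $\Sigma$.
After an isotopy fixing $A$ and the marked points,
there is an integer $t_j$ such that $F\cap D_j$ is the union of the segments
\[
\text{from }\ \Bigl(0,\frac km\Bigr)\ \text{ to }\
\Bigl(\frac12,\frac{k+t_j}m\Bigr),\qquad k\in\Z/2m\Z .
\]
On $\partial B_i$, the segment of $D_{i-1}$ that starts at $(0,k/m)$
continues through $D_i$ to the point $(1,(k+t_{i-1}-t_i)/m)$.
Straightening these paths, we obtain lines of slope
\begin{equation}\label{Eq:Slope}
s_i=\frac{t_{i-1}-t_i}{m}.
\end{equation}
So $q_i$ divides $m$, and the slopes sum to zero.
The two arcs account for $2q_i$ of the $2m$ points on $A$,
as does each circle. Hence there are $m/q_i-1$ circles.
\end{proof}

\subsection{Intersections with the balls}

Put $F_i=F\cap B_i$. This surface has no closed components,
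so $\chi(F_i)$ is at most the number of its disk components.
Its boundary consists of the circles of $F\cap\partial B_i$ and the link
$L_i$ formed by $K\cap B_i$ and the two arcs of $F\cap\partial B_i$.
By (D1), the determinant of $L_i$ is
\[
d_i=|a_ip_i-q_i| .
\]

\begin{lemma}\label{Lem:Disks}
\leavevmode
\begin{enumerate}
\item If $d_i\ne0$, then $\chi(F_i)\le1$.
If equality holds, then $d_i=1$, and $F_i$ has exactly one disk component,
whose boundary is $L_i$.
\item If $d_i=0$, then $s_i=1/p_i$, the number $m$ is a positive multiple
of $|p_i|$, and $\chi(F_i)\le 1+m/|p_i|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (D2), $L_i$ is not split. Let $E$ be a disk component of $F_i$.
If $\partial E$ were a circle of $F\cap\partial B_i$,
capping off $E$ outside $B_i$ would give a sphere which misses $L_i$
and separates the two arcs, and so splits $L_i$.
If $\partial E$ were one of two components of $L_i$,
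the boundary of a neighborhood of $E$ would split $L_i$.
Therefore $\partial E=L_i$.
So there is at most one disk component, and if there is one,
then $L_i$ is the unknot and $d_i=1$.

(2) Here $a_i/q_i=1/p_i$, so $q_i=|p_i|$.
By Lemma \ref{Lem:Pages}, $m$ is a positive multiple of $|p_i|$,
and $F_i$ has at most $2+(m/|p_i|-1)$ boundary components.
\end{proof}

\subsection{The count}

A point of $A$ lies in all $N$ balls and all $N$ pages,
while any other point of a page lies in two balls and one page.
Inclusion--exclusion gives
\[
\chi(F)=\sum_i\chi(F_i)-\sum_j\chi(F\cap D_j)+|F\cap A| .
\]
Since $\chi(F\cap D_j)=m+1$ and $|F\cap A|=2m$, this reads
\begin{equation}\label{Eq:Euler}
-\chi(F)=(N-2)\,m+\sum_{i=1}^N\bigl(1-\chi(F_i)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition \textup{\ref{Prop:Bound}}]
If $m=0$, then $d_i=|p_i|\ge2$ for all $i$,
and so $\chi(F_i)\le0$ by Lemma \ref{Lem:Disks}.
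Then $-\chi(F)\ge N$ by \eqref{Eq:Euler}, contrary to \eqref{Eq:Counter}.

So $m\ge1$. Let $I=\{\,i : d_i=0\,\}=\{\,i : s_i=1/p_i\,\}$.
Since the slopes sum to zero, \eqref{Eq:Nonzero} shows that $|I|\le N-1$.
By \eqref{Eq:Euler} and Lemma \ref{Lem:Disks},
\begin{equation}\label{Eq:Key}
-\chi(F)\ \ge\ m\Bigl(N-2-\sum_{i\in I}\frac1{|p_i|}\Bigr),
\end{equation}
and equality forces $\chi(F_i)=1$ and $d_i=1$ for every $i\notin I$.
We also note:
\begin{equation}\label{Eq:Zero}
\text{in case (b), if $m\in\{1,3\}$ and $d_i=1$, then $s_i=0$.}
\end{equation}
Indeed, $q_i\in\{1,3\}$, so $a_ip_i=q_i\pm1\in\{0,2,4\}$.
As $p_i$ is odd and $|p_i|\ge3$, we get $a_i=0$.

\smallskip
\textit{Case 1: $I$ is empty.}
Then $-\chi(F)\ge m(N-2)$. By \eqref{Eq:Counter},
we are in case (b), $m=1$, and equality holds in \eqref{Eq:Key}.
There are no circles on $\partial B_i$, so each $F_i$ is a disk,
and each $s_i$ is $0$ by \eqref{Eq:Zero}.
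By \eqref{Eq:Slope} all the $t_j$ are equal,
and sliding $F$ along $A$ makes them all zero.
Now $F$ and $F_0$ meet the pages in the same arcs,
and meet each $B_i$ in disks with the same boundary.
So $F$ is homeomorphic to $F_0$, which is orientable with $\beta_1=N-1$.
Thus $F$ is not a counterexample.

\smallskip
\textit{Case 2: $I$ is non-empty and \textup{(a)} holds.}
Then $m\ge2$ by Lemma \ref{Lem:Disks}(2).
Since $|I|\le N-1$ and at most one $|p_i|$ equals $2$,
\eqref{Eq:Key} gives
\[
-\chi(F)\ \ge\ m\Bigl(N-2-\frac12-\frac{N-2}3\Bigr)
\ =\ m\,\frac{4N-11}6\ \ge\ \frac{4N-11}3\ >\ N-3 ,
\]
contrary to \eqref{Eq:Counter}.

\smallskip
\textit{Case 3: $I$ is non-empty and \textup{(b)} holds.}
Now all $|p_i|\ge3$, so $m\ge3$, and
\[
N-2\ \ge\ -\chi(F)\ \ge\ m\Bigl(N-2-\frac{N-1}3\Bigr)
\ =\ m\,\frac{2N-5}3\ \ge\ 2N-5 .
\]
Hence $N=3$, $m=3$, and equality holds in \eqref{Eq:Key}.
Take $k\notin I$. Then $\chi(F_k)=1$, and $s_k=0$ by \eqref{Eq:Zero}.
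So $F\cap\partial B_k$ has exactly two circles.
By Lemma \ref{Lem:Disks}(1), $F_k$ is the disjoint union of
a disk $E$ bounded by $L_k$ and a surface $Q$ bounded by the two circles,
where $\chi(Q)=0$ and $Q$ has no disk or closed components.
Being properly embedded in a ball, $Q$ is orientable.
Therefore $Q$ is an annulus.

Let $Q'\subset\partial B_k$ be the annulus between the two circles.
Its interior misses $F$.
The closed surface $Q\cup Q'$ is embedded in $S^3$,
so it is a torus and not a Klein bottle.
Hence there is a homeomorphism $Q\to Q'$ fixing the boundary,
and $(F\setminus Q)\cup Q'$ is a spanning surface homeomorphic to $F$.
Pushing $Q'$ slightly out of $B_k$, we obtain a counterexample $F'$
with $F'\cap B_k=E$.
Since $A\subset B_k$, we have $|F'\cap A|=2<6=|F\cap A|$,
contrary to the choice of $F$.

\smallskip
Every case leads to a contradiction, and the proposition follows.
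\end{proof}

\begin{thebibliography}{IM2}

\bibitem[AK]{AK}
C. Adams and T. Kindred,
\textit{A classification of spanning surfaces for alternating links},
Algebr. Geom. Topol. \textbf{13} (2013), 2967--3007.

\bibitem[BZ]{BZ}
G. Burde and H. Zieschang,
\textit{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem[Cl]{Cl}
B. E. Clark,
\textit{Crosscaps and knots},
Internat. J. Math. Math. Sci. \textbf{1} (1978), 113--123.

\bibitem[HO]{HO}
A. Hatcher and U. Oertel,
\textit{Boundary slopes for Montesinos knots},
Topology \textbf{28} (1989), 453--480.

\bibitem[HT]{HT}
M. Hirasawa and M. Teragaito,
\textit{Crosscap numbers of 2-bridge knots},
Topology \textbf{45} (2006), 513--530.

\bibitem[IM1]{IM1}
K. Ichihara and S. Mizushima,
\textit{Bounds on numerical boundary slopes for Montesinos knots},
Hiroshima Math. J. \textbf{37} (2007), 211--252; arXiv:math/0503190.

\bibitem[IM2]{IM2}
K. Ichihara and S. Mizushima,
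\textit{Crosscap numbers of pretzel knots},
Topology Appl. \textbf{157} (2010), 193--201; arXiv:math/0608480.

\bibitem[KL]{KL}
E. Kalfagianni and C. R. S. Lee,
\textit{Crosscap numbers and the Jones polynomial},
Adv. Math. \textbf{286} (2016), 308--337.

\bibitem[Mc]{Mc}
R. McConkey,
\textit{Linear bounds of the crosscap number of knots},
arXiv:2308.09159.

\bibitem[MT]{MT}
Y. Mizuma and Y. Tsutsumi,
\textit{Crosscap number, ribbon number and essential tangle
decompositions of knots},
Osaka J. Math. \textbf{45} (2008), 391--401.

\bibitem[T]{T}
M. Teragaito,
\textit{Crosscap numbers of torus knots},
Topology Appl. \textbf{138} (2004), 219--238.

\end{thebibliography}

\end{document}
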